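\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}
\newenvironment{items}{\begin{enumerate}\renewcommand{\labelenumi}{\rm(\roman{enumi})}}{\end{enumerate}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\QSIN}{[\operatorname{QSIN}]}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\title{Quasi-neutral subgroups and a characterization of\\ operator biflat Fourier algebras}
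\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Fourier algebra $A(G)$ of a locally compact group $G$ is operator biflat, with any constant, if and only if $L^1(G)$ has a quasi-central bounded approximate identity. The case of constant one was conjectured by Crann and Tanko. More generally, a closed subgroup $H$ has an approximate indicator if and only if there is a completely bounded $A(G)$-module projection from $\VN(G)$ onto $\VN(H)$, and if and only if $L^\infty(G/H)$ has an $H$-invariant mean concentrated at the base point. For connected $G$, this happens exactly when $H$ is amenable modulo its normal core. We also show by an example that pointwise approximability of $\chi_H$ by continuous, positive definite functions is a strictly weaker condition.
\end{abstract}

{\small\noindent{\it Keywords\/}: Fourier algebra, operator biflatness, approximate indicator, invariant projection, quasi-central approximate identity, inner amenability.

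\noindent{\it Mathematics Subject Classification\/}: 22D25 (primary), 43A07, 43A30, 46L07, 46M18.}

\section*{Introduction}

Ruan's theorem that $A(G)$ is operator amenable precisely for amenable $G$ (\cite{Rua}) raised the problem of matching the other homological properties of the Fourier algebra with properties of the group. For operator biflatness, a sufficient condition was found by Ruan and Xu (\cite{RX}): it is enough that $G$ be a $\QSIN$-group, i.e.\ that $L^1(G)$ have a bounded approximate identity $(e_\alpha)_\alpha$ with $\|\delta_x*e_\alpha-e_\alpha*\delta_x\|_1\to0$ for all $x\in G$. Aristov, Runde, and Spronk (\cite{ARS}) introduced approximate indicators for closed subgroups and used them to extend this result to groups that embed continuously into a $\QSIN$-group. They also proved that the diagonal of $\SL(3,\mathbb C)\times\SL(3,\mathbb C)$ has no approximate indicator, and they suggested that nets of completely bounded multipliers might give a more flexible notion.

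The strongest converse results known to us are due to Crann and Tanko (\cite{CT}). They showed that $A(G)$ is operator biflat with constant one if and only if the diagonal has a contractive approximate indicator. They conjectured that this is equivalent to $G\in\QSIN$, and verified the conjecture in special cases. They also ruled out biflatness with any constant when $\VN(G)$ is injective and $G$ has a closed free subgroup of rank two, which covers all non-amenable, almost connected groups. For general subgroups, the relations between approximate indicators and module projections were studied by Tanko (\cite{Tan}).

We shall prove that $A(G)$ is operator biflat if and only if $G\in\QSIN$, with no condition on the group or on the constant (Theorem \ref{biflat}). This is the diagonal case of a theorem on arbitrary closed subgroups $H$ (Theorem \ref{main}). Approximate indicators in $B(G)$, their analogues among the completely bounded multipliers, and completely bounded module projections onto $\VN(H)$ all exist under one and the same condition on the action of $H$ near the base point of $G/H$. The same method removes the restriction to constant one from the theorems of \cite{CT} on one-sided flatness and projectivity.

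The condition can be tested in practice, and we use it to determine all subgroups of connected groups that have an approximate indicator. Finally, \cite[Theorem 3.7]{ARS} states that an approximate indicator exists as soon as $\chi_H$ belongs to the discretized Fourier--Stieltjes algebra. A gap in the proof was reported in \cite{ARST}, and an analogue for multipliers was refuted in \cite{Tan}. We show that the implication itself is false. The other three conditions of that theorem are indeed equivalent, by Theorem \ref{main}.

\section{Quasi-neutral subgroups}

Throughout, $H$ is a closed subgroup of a locally compact group $G$. No countability assumptions are made. We write $\lambda$ and $\rho$ for the left and right regular representations of $G$, and $\nabla$ for the co-multiplication of $\VN(G)$, so that $\nabla\lambda(s)=\lambda(s)\otimes\lambda(s)$. The action of $A(G)$ on $\VN(G)$ is $u\cdot x=(u\otimes\id)\nabla x$. For operator spaces, see \cite{ER}.

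Put $\VN[H]:=\lambda(H)''\cong\VN(H)$ and $I(H):=\{u\in A(G):u|_H=0\}$. By \cite{Her} and \cite{TT}, we have $I(H)^\perp=\VN[H]$ and $A(G)/I(H)=A(H)$, and the functions with compact support disjoint from $H$ are dense in $I(H)$.

Following \cite{ARS}, an {\it approximate indicator\/} for $H$ is a bounded net $(f_\alpha)_\alpha$ in $B(G)$ with
\begin{equation}\label{ai}
 \|u f_\alpha|_H-u\|_{A(H)}\to0\quad(u\in A(H)),\qquad \|vf_\alpha\|_{A(G)}\to0\quad(v\in I(H)).
\end{equation}
An {\it invariant projection\/} onto $\VN[H]$ is a projection from $\VN(G)$ onto $\VN[H]$ that commutes with the action of $A(G)$.

Let $X:=G/H$, with base point $o:=eH$ and a quasi-invariant measure given by a rho-function $\varrho$ (\cite[Section 2.6]{Fol}). Let $\pi$ be the quasi-regular representation of $G$ on $L^2(X)$. We put $Z:=L^\infty(X)$ and also regard $Z$ as the algebra of right $H$-invariant elements of $L^\infty(G)$. Left translation by $g\in G$, and every action derived from it, is denoted by a dot. The {\it core\/} of $H$ is $N:=\bigcap_{g\in G}gHg^{-1}$.

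\begin{definition}
The subgroup $H$ is {\it quasi-neutral\/} in $G$ if there is an $H$-invariant state $m$ on $L^\infty(X)$ such that $m(\chi_U)=1$ for every open neighborhood $U$ of $o$.
\end{definition}

Neutral subgroups are those for which $o$ has a basis of $H$-invariant neighborhoods, so the terminology parallels that of $\QSIN$-groups. A related condition for discrete subgroups appears in \cite{CPPR}. The next lemma is the classical argument of Day and Reiter; for the conjugation action it is in \cite{LR} and \cite{Sto}.

\begin{lemma}\label{reiter}
The subgroup $H$ is quasi-neutral if and only if there is a net $(\mu_\alpha)_\alpha$ of absolutely continuous probability measures on $X$ such that every neighborhood of $o$ eventually contains $\supp\mu_\alpha$, and $\|h\cdot\mu_\alpha-\mu_\alpha\|\to0$ uniformly on compact subsets of $H$. These conditions hold if $H/N$ is amenable.
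\end{lemma}

\begin{proof}
A $w^*$-cluster point of such a net is a state as required.

Let $Z_c$ be the $C^*$-algebra of those $f\in Z$ for which $H\ni h\mapsto h\cdot f$ is norm continuous. It contains $C_0(X)$ and $L^1(H)*Z$. The states of $Z_c$ that extend evaluation at $o$ on $C_0(X)$ form a non-empty, compact, convex set, on which $H/N$ acts continuously and affinely. There is a fixed point $m$ if $H$ is quasi-neutral, and also if $H/N$ is amenable. We construct the net from $m$.

Let $\mathcal P$ be the set of probability densities in $L^1(H)$, and let $(e_i)_i$ be an approximate identity in $\mathcal P$. For $\psi\in\mathcal P$ and $f\in Z_c$, we have $m(\psi*f)=m(f)$. For $f\in Z$, therefore,
\[
 m'(f):=m(\psi*f)=\lim_i m(\psi*e_i*f)=\lim_i m(e_i*f)
\]
does not depend on $\psi\in\mathcal P$. The state $m'$ extends $m$ and satisfies $m'(\psi*f)=m'(f)$.

Fix a compact set $K\subset H$ containing $e$, a neighborhood $U$ of $o$, and $\epsilon>0$. Choose $\phi\in\mathcal P$ with compact support and a compact neighborhood $U'$ of $o$ with $(\supp\phi)U'\subset U$. Since $m'(\chi_{U'})=1$, the state $m'$ is a $w^*$-limit of absolutely continuous probability measures $\nu_j$ on $U'$. Then $\psi*\nu_j-\nu_j\to0$ weakly for each $\psi\in\mathcal P$. Hence some convex combination $\nu$ satisfies $\|\psi*\nu-\nu\|<\epsilon$ for all $\psi$ in the norm compact set $\{\delta_h*\phi:h\in K\}$. The measure $\mu:=\phi*\nu$ is supported in $U$, and $\|h\cdot\mu-\mu\|<2\epsilon$ for $h\in K$.
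\end{proof}

The construction used for the diagonal in \cite[Theorem 2.4]{ARS} now applies to $H$.

\begin{proposition}\label{easy}
A quasi-neutral subgroup has an approximate indicator consisting of positive definite functions of norm one.
\end{proposition}

\begin{proof}
Let $\xi_\alpha\in L^2(X)$ be the square root of the density of $\mu_\alpha$, and put $f_\alpha:=\langle\pi(\cdot)\xi_\alpha,\xi_\alpha\rangle$. Since $\|\pi(h)\xi_\alpha-\xi_\alpha\|^2\le\|h\cdot\mu_\alpha-\mu_\alpha\|$, we have $f_\alpha\to1$ uniformly on compact subsets of $H$. For positive definite functions of norm one, this implies the first half of (\ref{ai}) by \cite[Theorem B$_2$]{GL}. If $K\subset G\setminus H$ is compact, then $KU\cap U=\varnothing$ for some neighborhood $U$ of $o$, so that eventually $f_\alpha|_K=0$. This gives the second half of (\ref{ai}) on a dense subspace of $I(H)$, and hence on $I(H)$.
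\end{proof}

\section{From invariant projections to invariant means}

This section is devoted to the converse, in the following strong form.

\begin{theorem}\label{hard}
If there is a completely bounded invariant projection $E$ onto $\VN[H]$, then $H$ is quasi-neutral.
\end{theorem}

We fix $E$ and put $C:=\|E\|_\cb$ and $c:=1/(2C^2)$. If $C>1$, then $E$ need be neither positive nor a $\VN[H]$-bimodule map. Our remedy is inspired by the work of Pisier (\cite{Pis}) and of Christensen and Sinclair (\cite{CS}) on completely bounded projections onto von Neumann algebras. In particular, the idea of playing rows against columns is taken from \cite{Pis}. We do not need their theorems, however.

We begin by moving $E$ to $\B(L^2(G))$. Extensions of this kind are known (compare \cite{NRS}).

\begin{lemma}\label{extend}
There is a $^*$-preserving $Z$-bimodule projection $P$ from $\B(L^2(G))$ onto the commutant $Z'$ which commutes with $\Ad\lambda(g)$ for all $g\in G$ and satisfies $\|P\|_\cb\le C$.
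\end{lemma}

\begin{proof}
For a von Neumann algebra $\mathfrak R$, the identification $\mathfrak R\vt\VN(G)=\mathcal{CB}(\mathfrak R_*,\VN(G))$ defines a map $\id\otimes E$ of $\cb$-norm at most $C$, even if $E$ is not normal. It is determined by $(\omega\otimes\id)(\id\otimes E)=E(\omega\otimes\id)$ for $\omega\in\mathfrak R_*$, and it commutes with normal, completely bounded maps applied to the first leg. Invariance of $E$ means that $\nabla E=(\id\otimes E)\nabla$.

Define a unitary $V\in L^\infty(G)\vt\VN(G)$ by $(V\xi)(s,t):=\xi(s,st)$, and put $\gamma(T):=V(T\otimes1)V^*$ for $T\in\B(L^2(G))$. For $f\in L^\infty(G)$ and $g\in G$, we have
\begin{equation}\label{gamma}
 \gamma(f)=f\otimes1,\qquad\gamma(\rho(g))=\rho(g)\otimes\lambda(g),\qquad
 \gamma\circ\Ad\lambda(g)=(\Ad\lambda(g)\otimes\id)\circ\gamma.
\end{equation}
An element $Y\in\B(L^2(G))\vt\VN(G)$ lies in the range of $\gamma$ if and only if
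\begin{equation}\label{range}
 (\id\otimes\nabla)Y=(\gamma\otimes\id)Y.
\end{equation}
Indeed, since $(\id\otimes\nabla)V=V_{12}V_{13}$, equation (\ref{range}) says that each slice $y=(\omega\otimes\id)(V^*YV)$ satisfies $\nabla y=1\otimes y$. As $\nabla$ is symmetric, this holds exactly when $y$ is a scalar.

The map $\id\otimes E$ preserves (\ref{range}), so we may define $P:=\gamma^{-1}(\id\otimes E)\gamma$. By (\ref{gamma}), it is a $Z$-bimodule map commuting with each $\Ad\lambda(g)$. It is a projection onto the von Neumann algebra
\[
 \mathfrak N:=\{T:\gamma(T)\in\B(L^2(G))\vt\VN[H]\}.
\]
This algebra contains $L^\infty(G)\cup\rho(H)$, whose commutant is $Z$. Thus $Z'\subset\mathfrak N$.

Conversely, let $T\in\mathfrak N$ and $z\in Z$. The function $\check z(t):=z(t^{-1})$ commutes with $\lambda(H)$. Hence $T\otimes1$ commutes with $V^*(1\otimes\check z)V$, which is multiplication by $(s,t)\mapsto z(t^{-1}s)$. Slicing the second leg, we see that $T$ commutes with $\phi*z$ for all $\phi\in L^1(G)$, and so with $z$. Thus $\mathfrak N=Z'$. Finally, replace $P$ by $T\mapsto\frac12(P(T)+P(T^*)^*)$.
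\end{proof}

From now on, $\B:=\B(L^2(X))$, with the action $g\cdot a:=\pi(g)a\pi(g)^*$. It contains $Z$ as a maximal abelian subalgebra. An {\it expectation\/} is a positive projection $F$ from $\B$ onto $Z$; it is automatically a $Z$-bimodule map. The group acts on expectations by $(g\cdot F)(a):=g\cdot F(g^{-1}\cdot a)$. We next find an expectation that overlaps uniformly with all of its translates.

\begin{lemma}\label{overlap}
There is an expectation $F$ such that
\[
 F(p)+(g\cdot F)(1-p)\ge c\qquad(g\in G,\ p\in\B,\ 0\le p\le1).
\]
\end{lemma}

\begin{proof}
Let $\beta_0\ge0$ be a Bruhat function, i.e.\ a continuous function on $G$ with $\int_H\beta_0(sh)\,dh=1$ for all $s$. Then $(W\eta)(s):=(\beta_0(s)\varrho(s))^{1/2}\eta(sH)$ defines a $Z$-linear isometry $W\colon L^2(X)\to L^2(G)$. Each $W_g:=\lambda(g)W\pi(g)^*$ is again a $Z$-linear isometry. Put
\[
 P_g(a):=W^*P(WaW_g^*)W_g\qquad(a\in\B,\ g\in G).
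\]
This operator commutes with $Z$ and thus belongs to $Z$. The map $P_g$ is a $Z$-bimodule map, and $P_g(1)=1$ because $WW_g^*\in Z'$. Since $W\pi(g)=\lambda(g)W_{g^{-1}}$ and $W_g\pi(g)=\lambda(g)W$, the properties of $P$ give
\begin{equation}\label{sym}
 g^{-1}\cdot P_g(g\cdot a)=W_{g^{-1}}^*P(W_{g^{-1}}aW^*)W=P_{g^{-1}}(a^*)^*.
\end{equation}

For $z\in Z$ and finitely many $a_j\in\B$ and $g_j\in G$, we claim that
\begin{equation}\label{row}
 \sum_ja_ja_j^*\le z\quad\Longrightarrow\quad\sum_j|P_{g_j}(a_j)|^2\le C^2z.
\end{equation}
For $z=1$, this follows by applying $P$ to the row $(Wa_jW_{g_j}^*)_j$, whose norm is at most one. In general, replace $a_j$ by $(z+\epsilon)^{-1/2}a_j$ and let $\epsilon\to0$.

For self-adjoint $y\in\B$, define
\[
 q(y):=\inf\Big\{z-C^{-2}\sum_j|P_{g_j}(a_j)|^2: y+\sum_ja_ja_j^*\le z\Big\},
\]
where $z\in Z_{\rm sa}$ and the finite families $(a_j,g_j)_j$ vary. The infimum is taken in the order complete lattice $Z_{\rm sa}$. It exists because the set is bounded below by $-\|y\|$, by (\ref{row}). The map $q$ is sublinear. The Hahn--Banach theorem holds for maps into order complete vector lattices, so there is a real linear map $F\colon\B_{\rm sa}\to Z_{\rm sa}$ with $F\le q$. We extend it complex linearly.

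We have $q(y)\le0$ for $y\le0$, and $q(z)\le z$ for $z\in Z_{\rm sa}$. Hence $F$ is an expectation. Taking $y=-aa^*$ and $z=0$ yields
\[
 |P_g(a)|^2\le C^2F(aa^*).
\]
By (\ref{sym}), we then also have $|P_g(a)|^2\le C^2(g\cdot F)(a^*a)$. For $0\le p\le1$, it follows that
\[
 1=|P_g(p)+P_g(1-p)|^2\le2C^2\big(F(p)+(g\cdot F)(1-p)\big).\qedhere
\]
\end{proof}

We recall some facts on the standard form of a von Neumann algebra $\mathfrak M$ (\cite{Haa}). Every $\varphi\in\mathfrak M_*^+$ is the vector functional of a unique vector $\varphi^{1/2}$ in the positive cone. The cone is preserved by $aJaJ$ for $a\in\mathfrak M$. The Powers--St{\o}rmer inequality $\|\varphi^{1/2}-\psi^{1/2}\|^2\le\|\varphi-\psi\|$ holds, and it can be rewritten as
\begin{equation}\label{PS}
 \langle\varphi^{1/2},\psi^{1/2}\rangle\ge\tfrac12\big(\varphi(1)+\psi(1)-\|\varphi-\psi\|\big)
 =\inf_{0\le p\le1}\big(\varphi(p)+\psi(1-p)\big).
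\end{equation}
If $\mathfrak M$ is the bidual of a unital $C^*$-algebra, it suffices to let $p$ range over that algebra.

The following observation will be used twice. For $\omega\in Z_*$ and $z\in Z$, we write $z\omega:=\omega(z\,\cdot)$.

\begin{lemma}\label{glue}
Let $\mathfrak A$ be a $C^*$-algebra containing $Z$ unitally. Suppose that $\Theta\colon Z_*^+\to\mathfrak A^*_+$ satisfies $\Theta(\omega)(1)\le\omega(1)$ and $\Theta(z\omega)(a)=\Theta(\omega)(za)$ for $z\in Z_+$ and $a\in\mathfrak A$. Then there is a positive left $Z$-module map $\Psi\colon\mathfrak A\to Z$ with $\omega\circ\Psi=\Theta(\omega)$ for all $\omega\in Z_*^+$.
\end{lemma}

\begin{proof}
If $\omega=\omega_1+\omega_2$ in $Z_*^+$, then $\omega_1=z\omega$ and $\omega_2=(1-z)\omega$ for some $0\le z\le1$. Hence $\Theta$ is additive and extends to a bounded linear map $Z_*\to\mathfrak A^*$. Restrict its adjoint to $\mathfrak A$.
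\end{proof}

\begin{proposition}\label{fixed}
There is a $G$-equivariant expectation from $\B$ onto $Z$.
\end{proposition}

\begin{proof}
Let $F$ be as in Lemma \ref{overlap}. We work in the standard form of $\B^{**}$ and put
\[
 U_g:=\pi(g)J\pi(g)J,\qquad\xi_g(\omega):=(\omega\circ(g\cdot F))^{1/2}\qquad(g\in G,\ \omega\in Z_*^+).
\]
The functional $\omega\circ(g\cdot F)$ is invariant under conjugation by unitaries $u\in Z$, so $uJuJ$ fixes $\xi_g(\omega)$. Hence $\eta=\xi_g(\omega)$ satisfies
\begin{equation}\label{central}
 z\eta=Jz^*J\eta\qquad(z\in Z).
\end{equation}
For $z\in Z_+$, the vector $z\xi_g(\omega)=z^{1/2}Jz^{1/2}J\xi_g(\omega)$ therefore lies in the positive cone. By uniqueness, it equals $\xi_g(z^2\omega)$. Now (\ref{PS}) and Lemma \ref{overlap} give
\begin{equation}\label{lower}
 \langle z\xi_g(\omega),\xi_e(\omega)\rangle=\langle\xi_g(z\omega),\xi_e(z\omega)\rangle\ge c\,\omega(z)\qquad(z\in Z_+).
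\end{equation}

Let $\mathcal C(\omega)$ be the closure of the set of finite sums $\sum_jz_j\xi_{g_j}(\omega)$ with $g_j\in G$, $z_j\in Z_+$, and $\sum_jz_j=1$. It is convex, and its elements satisfy (\ref{central}). Let $\zeta(\omega)$ be its element of least norm. By (\ref{lower}), we have $\langle\zeta(\omega),\xi_e(\omega)\rangle\ge c\,\omega(1)$, and so
\begin{equation}\label{norm}
 c^2\omega(1)\le\|\zeta(\omega)\|^2\le\omega(1).
\end{equation}
Since $U_g\xi_{g'}(\omega)=\xi_{gg'}(g\cdot\omega)$ and $U_gzU_g^*=g\cdot z$, we have $U_g\mathcal C(\omega)=\mathcal C(g\cdot\omega)$. Thus $U_g\zeta(\omega)=\zeta(g\cdot\omega)$.

Write $\zeta=\zeta(\omega)$ and let $\eta\in\mathcal C(\omega)$. If $z\in Z$ and $0\le z\le1$, then $\zeta+z^2(\eta-\zeta)\in\mathcal C(\omega)$. Minimality gives $\operatorname{Re}\langle z\eta-z\zeta,z\zeta\rangle\ge0$, and by scaling this holds for all $z\in Z_+$. So $z\zeta$ is the element of least norm of $\overline{z\mathcal C(\omega)}=\mathcal C(z^2\omega)$, that is,
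\[
 \zeta(z^2\omega)=z\zeta(\omega)\qquad(z\in Z_+).
\]

Together with (\ref{central}), this shows that $\Theta(\omega)(a):=\langle a\zeta(\omega),\zeta(\omega)\rangle$ satisfies the hypotheses of Lemma \ref{glue}. The resulting map $\Psi\colon\B\to Z$ is equivariant. The function $\Psi(1)$ is $G$-invariant and hence constant, and it is non-zero by (\ref{norm}). Thus $\Psi/\Psi(1)$ is an equivariant expectation.
\end{proof}

We return to commutative algebras by taking square roots of density operators, as in Connes' treatment of hypertraces (\cite{Con}). Let $G$ act diagonally on $Z\vt Z=L^\infty(X\times X)$.

\begin{lemma}\label{diag}
There is a positive, $G$-equivariant map $\Phi\colon Z\vt Z\to Z$ with $\Phi(z\otimes z')=zz'$ for all $z,z'\in Z$.
\end{lemma}

\begin{proof}
Let $F$ be an equivariant expectation. Choose a net of families $(a_i(\omega))_{\omega\in Z_*^+}$ of positive trace class operators on $L^2(X)$ such that $\operatorname{Tr}a_i(\omega)=\omega(1)$ and $a_i(\omega)\to\omega\circ F$ in the $w^*$-topology of $\B^*$ for each $\omega$. For $z\in Z$ and $g\in G$, the differences
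\[
 za_i(\omega)z^*-a_i(|z|^2\omega)\qquad\text{and}\qquad g\cdot a_i(\omega)-a_i(g\cdot\omega)
\]
tend to zero weakly. Apply Mazur's theorem in a product of copies of the trace class. After passing to convex combinations of tails, we may suppose that each of these differences tends to zero in trace norm.

Put $b_i(\omega):=a_i(\omega)^{1/2}$. The Powers--St{\o}rmer inequality gives
\[
 \|g\cdot b_i(\omega)-b_i(g\cdot\omega)\|_2\to0\qquad\text{and}\qquad\|zb_i(\omega)-b_i(\omega)z\|_2\to0,
\]
the latter first for unitary $z\in Z$ and then, by linearity, for all $z\in Z$. For $z\in Z_+$, the square of $z^{1/2}b_i(\omega)z^{1/2}$ is therefore asymptotic in trace norm to $za_i(\omega)z$, and thus to $a_i(z^2\omega)$. One more application of the inequality yields
\[
 \|b_i(z^2\omega)-zb_i(\omega)\|_2\to0.
\]

Identify the Hilbert--Schmidt operators with $L^2(X\times X)$. Then $Z\vt Z$ acts on them by multiplication, $(z\otimes z')b=zbz'$, and the unitaries $b\mapsto g\cdot b$ implement the diagonal action. Along an ultrafilter dominating the order filter, put
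\[
 \Theta(\omega)(T):=\lim_i\langle Tb_i(\omega),b_i(\omega)\rangle\qquad(T\in Z\vt Z).
\]
By the three limits above, $\Theta$ is equivariant, satisfies $\Theta(\omega)(z\otimes z')=\omega(zz')$, and fulfills the hypotheses of Lemma \ref{glue} for $Z\otimes1\subset Z\vt Z$. That lemma provides $\Phi$.
\end{proof}

It remains to evaluate $\Phi$ at the base point. This makes sense after smoothing.

\begin{proof}[Proof of Theorem \ref{hard}]
All functions in this proof are real valued. For $\beta\in C_c(G)$ and $f\in Z$, put
\[
 \beta^\flat(s):=\int_H\beta(sh)\,dh,\qquad T_{\beta,f}(s,t):=\int_H\beta(sh)f(h^{-1}s^{-1}t)\,dh,
\]
where $dh$ is left Haar measure and the second integral is a $w^*$-integral in $L^\infty(G\times G)$. The function $T_{\beta,f}$ is right $H$-invariant in each variable, so it lies in $Z\vt Z$. Moreover,
\[
 |T_{\beta,f}|\le\|f\|_\infty\,|\beta|^\flat\otimes1\qquad\text{and}\qquad g\cdot T_{\beta,f}=T_{g\cdot\beta,f}\quad(g\in G).
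\]
It follows that $g\mapsto g\cdot\Phi(T_{\beta,f})$ is norm continuous, so $\Phi(T_{\beta,f})$ is represented by a continuous function on $X$. Let $M(\beta,f)$ be its value at $o$.

Since $|\Phi(T_{\beta,f})|\le\|f\|_\infty|\beta|^\flat$, the number $M(\beta,f)$ depends on $\beta$ only through $\beta|_H$. Since $H$ fixes $o$, we have $M(k\cdot\beta,f)=M(\beta,f)$ for $k\in H$. For $f\ge0$, the map $\beta|_H\mapsto M(\beta,f)$ is thus a positive, left invariant functional on $C_c(H)$. By the uniqueness of Haar measure,
\[
 M(\beta,f)=m(f)\int_H\beta(h)\,dh
\]
for a positive functional $m$ on $Z$. As $T_{\beta,1}=\beta^\flat\otimes1$, it is a state.

For $k\in H$, a change of variables gives $T_{\beta,k\cdot f}=T_{\beta',f}$, where $\beta'(s):=\Delta_H(k)^{-1}\beta(sk^{-1})$. The functions $\beta$ and $\beta'$ have the same integral over $H$, so $m$ is $H$-invariant.

Finally, let $U$ be an open neighborhood of $o$, let $f:=1-\chi_U$, and take $\beta\ge0$ with $\int_H\beta=1$. Fix a compact neighborhood $O_0$ of $e$ and put $K:=H\cap O_0^{-1}\supp\beta$. Since $K$ is compact and fixes $o$, there is an open neighborhood $O\subset O_0$ of $e$ with $K^{-1}O^{-1}O\,o\subset U$. Then $T_{\beta,f}$ vanishes on $O\times O$, and hence on $OH\times OH$. With $p:=\chi_{OH}$, we get $0\le T_{\beta,f}\le\|T_{\beta,f}\|(1-p\otimes p)$, and so $0\le\Phi(T_{\beta,f})\le\|T_{\beta,f}\|(1-p)$. Therefore $m(f)=0$.
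\end{proof}

\section{Approximate indicators and the homology of $A(G)$}

\begin{theorem}\label{main}
For a closed subgroup $H$ of a locally compact group $G$, the following are equivalent:
\begin{items}
\item $H$ is quasi-neutral.
\item $H$ has an approximate indicator consisting of positive definite functions of norm one.
\item $H$ has an approximate indicator.
\item Some net of completely bounded multipliers of $A(G)$, bounded in the $\cb$-norm, satisfies {\rm(\ref{ai})}.
\item There is a completely bounded invariant projection onto $\VN[H]$.
\end{items}
The projection in {\rm(v)} can then be chosen completely contractive.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii) is Proposition \ref{easy}, (ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv) are clear, and (v) $\Longrightarrow$ (i) is Theorem \ref{hard}.

(iv) $\Longrightarrow$ (v) is known (\cite[Lemma 2.2]{ARS}, \cite[Proposition 5.1]{Tan}). Let $E$ be a point-$w^*$ cluster point of the maps $x\mapsto f_\alpha\cdot x$. It is a module map with $\|E\|_\cb\le\sup_\alpha\|f_\alpha\|_\cb$. By (\ref{ai}), it fixes $\VN[H]$ and has range in $I(H)^\perp=\VN[H]$. Starting from (ii), we obtain the last assertion.
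\end{proof}

\begin{remark}
Complete boundedness is used in Lemmas \ref{extend} and \ref{overlap}. We do not know whether a merely bounded invariant projection forces $H$ to be quasi-neutral.
\end{remark}

Operator biflatness of $A(G)$ means that $\nabla$ has a completely bounded left inverse $\theta$ which is an $A(G)$-bimodule map (\cite[Theorem 1.5]{ARS}). We speak of {\it constant one\/} if $\theta$ can be chosen completely contractive. Let $G_\Delta$ be the diagonal subgroup of $G\times G$.

\begin{theorem}\label{biflat}
For a locally compact group $G$, the following are equivalent:
\begin{items}
\item $A(G)$ is operator biflat.
\item $A(G)$ is operator biflat with constant one.
\item $G_\Delta$ has an approximate indicator.
\item $G$ is a $\QSIN$-group.
\end{items}
\end{theorem}

\begin{proof}
The range of $\nabla$ is $\VN[G_\Delta]$, and $A(G)\otimes A(G)$ is dense in $A(G\times G)$. Hence $\theta\mapsto\nabla\theta$ is a $\cb$-norm preserving bijection from the bimodule left inverses of $\nabla$ onto the invariant projections onto $\VN[G_\Delta]$. By Theorem \ref{main}, each of (i), (ii), and (iii) is thus equivalent to the quasi-neutrality of $G_\Delta$.

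The map $(x,y)\mapsto xy^{-1}$ identifies $(G\times G)/G_\Delta$ with $G$. The base point becomes $e$, Haar measure is quasi-invariant, and $G_\Delta$ acts by conjugation. A net as in Lemma \ref{reiter} is therefore a quasi-central bounded approximate identity for $L^1(G)$, which proves (i) $\Longrightarrow$ (iv). The converse is the theorem of Ruan and Xu (\cite{RX}; see also \cite[Theorem 2.4]{ARS}).
\end{proof}

The opposite of the next statement was expected in the remarks following \cite[Theorem 2.4]{ARS}.

\begin{corollary}
A locally compact group that admits a continuous, injective homomorphism into a $\QSIN$-group is itself a $\QSIN$-group.
\end{corollary}

\begin{proof}
Its Fourier algebra is operator biflat by \cite[Theorem 2.4]{ARS}.
\end{proof}

We turn to $A(G)$ as a one-sided module over itself. It is (relatively) {\it operator flat\/} if and only if $\nabla$ has a completely bounded left inverse $\theta$ that is a module map for the action of $A(G)$ on the second leg. It is {\it operator projective\/} if and only if $\theta$ can also be chosen normal (\cite[Sections 2 and 3]{CT}). Recall that $G$ is {\it inner amenable\/} if $L^\infty(G)$ has a conjugation invariant state, and is an $[\operatorname{IN}]$-group if $e$ has a compact, conjugation invariant neighborhood. For constant one, the following result is in \cite{CT}, where its first half is conjectured in general.

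\begin{theorem}
The module $A(G)$ is operator flat if and only if $G$ is inner amenable, and it is operator projective if and only if $G$ is an $[\operatorname{IN}]$-group.
\end{theorem}

\begin{proof}
The ``if'' parts are due to Ruan and Xu (\cite{RX}; see \cite[Section 3]{CT}). If $\VN(G)$ has a state invariant under all $\Ad\lambda(g)$, then $G$ is inner amenable (\cite[Section 3]{CT}). If it has a normal such state, then $G\in[\operatorname{IN}]$ (\cite[Proposition 4.2]{Tay}). We construct these states from $\theta$. Put $C:=\|\theta\|_\cb$.

For $a\in\VN(G)$ and $g\in G$, the element $y:=\theta(a\otimes\lambda(g))$ satisfies $u\cdot y=u(g)y$ for $u\in A(G)$. So $\nabla y=\lambda(g)\otimes y$, and by symmetry $y=m_g(a)\lambda(g)$ for a scalar $m_g(a)$. We have $m_g(\lambda(g))=1$. Applying $\theta$ to rows and to columns gives
\[
 \sum_j|m_{g_j}(a_j)|^2\le C^2\min\Big\{\Big\|\sum_ja_ja_j^*\Big\|,\Big\|\sum_ja_j^*a_j\Big\|\Big\}.
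\]
The Hahn--Banach argument of Lemma \ref{overlap}, with $\mathbb C$ in place of $Z$, yields states $\varphi$ and $\psi$ such that
\[
 |m_g(a)|^2\le C^2\min\{\varphi(aa^*),\psi(a^*a)\}\qquad(g\in G,\ a\in\VN(G)).
\]
In the flat case, put $\mathfrak M:=\VN(G)^{**}$. In the projective case, put $\mathfrak M:=\VN(G)$ and replace $\varphi$ and $\psi$ by their normal parts. The inequality survives because each $m_g$ is then normal: extend it to the bidual by Kaplansky's theorem, and multiply $a$ by the central projection supporting the normal functionals.

Writing $\lambda(g)=p\lambda(g)+(1-p)\lambda(g)$, we get
\[
 \varphi(p)+\psi(\lambda(g)^*(1-p)\lambda(g))\ge\frac1{2C^2}\qquad(p\in\VN(G),\ 0\le p\le1).
\]
In the standard form of $\mathfrak M$, let $U_g:=\lambda(g)J\lambda(g)J$. By (\ref{PS}), we have $\langle U_g\psi^{1/2},\varphi^{1/2}\rangle\ge1/(2C^2)$ for all $g$. The element of least norm in the closed convex hull of $\{U_g\psi^{1/2}:g\in G\}$ is therefore non-zero, and it is fixed by every $U_g$. After normalization, it defines an invariant normal state on $\mathfrak M$.
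\end{proof}

\section{Connected groups and Lie groups}

For connected groups, quasi-neutrality reduces to amenability. We need a lemma in the spirit of Furstenberg's lemma on measures on projective spaces.

\begin{lemma}\label{proj}
Let $\mathsf V$ be a finite-dimensional real vector space, and let $L$ be a subgroup of $\PGL(\mathsf V)$. Suppose that $(\nu_\alpha)_\alpha$ is a net of probability measures on $\mathbb P(\mathsf V)$, each vanishing on all hyperplanes, such that $\|l\cdot\nu_\alpha-\nu_\alpha\|\to0$ for $l\in L$. Then $\overline L$ is amenable.
\end{lemma}

\begin{proof}
We may suppose that $n:=\dim\mathsf V\ge2$. The measures $\nu_\alpha^{\otimes(n+1)}$ are asymptotically $L$-invariant. They are carried by the set of projective frames, on which $\PGL(\mathsf V)$ acts simply transitively. A Borel transversal provides an $\overline L$-equivariant Borel map $\PGL(\mathsf V)\to\overline L$. Pushing forward and taking a cluster point, we obtain an $L$-invariant mean on $C_b(\overline L)$. On the functions whose left translates vary continuously in norm, this mean is $\overline L$-invariant.
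\end{proof}

We apply the lemma to $\nu_\alpha:=\psi_*\mu_\alpha$, where $(\mu_\alpha)_\alpha$ is as in Lemma \ref{reiter}. Since the supports shrink to $o$, it is enough that the Borel map $\psi$ into $\mathbb P(\mathsf V)$ be defined almost everywhere near $o$, that it intertwine the action of each group element on some neighborhood of $o$, and that preimages of hyperplanes be null.

\begin{theorem}\label{connected}
A closed subgroup $H$ of a connected, locally compact group $G$ has an approximate indicator if and only if $H/N$ is amenable, where $N$ is the core of $H$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{reiter} and Theorem \ref{main}. Suppose that $H$ is quasi-neutral. We shall prove:
\begin{itemize}
\item[$(*)$] If $q$ is a continuous homomorphism from $G$ onto a non-compact, connected, simple Lie group $S$ with trivial center, and if $\overline{q(H)}$ is not amenable, then $q(N)=S$.
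\end{itemize}
This suffices. Indeed, on passing to $G/N$, we may suppose that $N$ is trivial. The quotient of $G$ by its amenable radical is a finite product of such groups $S_j$, with quotient maps $q_j\colon G\to S_j$. By $(*)$, each $L_j:=\overline{q_j(H)}$ is amenable. So $H$ is a closed subgroup of the amenable group $\bigcap_jq_j^{-1}(L_j)$.

First let $G$ be a Lie group. Denote Lie algebras by the corresponding gothic letters, and put $\mathfrak k:=dq(\mathfrak h)$. Every non-trivial continuous homomorphism $S\to\PGL(\mathsf V)$ is a closed embedding, so the image of $q(H)$ under it has non-amenable closure.

Suppose that $\mathfrak k=0$. Then $sH\mapsto q(s)$, for $s$ near $e$, is a well defined submersion near $o$. It locally intertwines the action of $h\in H$ with conjugation by $q(h)$. The map $\psi(sH):=[\log q(s)]\in\mathbb P(\mathfrak s)$ then contradicts Lemma \ref{proj}.

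Suppose that $0<d:=\dim\mathfrak k<\dim\mathfrak s$. The line $\ell:=\bigwedge^d\mathfrak k$ in $\bigwedge^d\mathfrak s$ is fixed by $q(H)$, but not by $S$. Let $\mathsf V$ be the span of $S\ell$, and put $\psi(sH):=q(s)\ell$. Preimages of hyperplanes are null, since a non-zero analytic function on $G$ vanishes only on a null set. Again we contradict Lemma \ref{proj}.

Hence $\mathfrak k=\mathfrak s$. By Levi's theorem, $H$ has an analytic subgroup $S'$ whose Lie algebra is mapped isomorphically onto $\mathfrak s$. Choose an $\Ad S'$-invariant complement $\mathfrak m$ of $\mathfrak h$ in $\mathfrak g$. If $S'$ acted non-trivially on $\mathfrak m$, its image in $\PGL(\mathfrak m)$ would be closed with Lie algebra $\mathfrak s$, and thus not amenable. This is excluded by Lemma \ref{proj}, applied to $\psi(\exp(Y)H):=[Y]$ for small $Y\in\mathfrak m$. So $S'$ fixes a neighborhood of $o$ pointwise and, by analyticity, all of $X$. Thus $S'\subset N$, which proves $(*)$ for Lie groups.

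In general, the compact normal subgroups $K$ for which $G/K$ is a Lie group form a downward directed family with trivial intersection (the Gleason--Yamabe theorem). They all lie in $\ker q$. Pushing $(\mu_\alpha)_\alpha$ forward to $G/HK$ shows that $HK/K$ is quasi-neutral in $G/K$. Hence the core $N_K$ of $HK$ satisfies $q(N_K)=S$. Note that $\bigcap_KN_K=N$.

Fix $K_0$ in the family. As $K$ decreases, the identity components of the Lie groups $N_KK_0/K_0$ decrease, so they are eventually equal to one group $D$. These Lie groups have countably many components, so $D$ is mapped onto $S$. For $xK_0\in D$, the compact sets $N_K\cap xK_0$ are non-empty and downward directed. A common point lies in $N$ and has image $q(x)$. Thus $q(N)=S$.
\end{proof}

\begin{proposition}\label{lie}
For a Lie group $G$, not necessarily connected, $A(G)$ is operator biflat if and only if the closure $L$ of $\Ad G$ in $\operatorname{GL}(\mathfrak g)$ is amenable.
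\end{proposition}

\begin{proof}
We may suppose that $\mathfrak g\ne0$. If $G_\Delta$ is quasi-neutral, Lemma \ref{proj} with $\psi(s):=[\log s]$ shows that $L$ lies in a central extension of a closed, amenable subgroup of $\PGL(\mathfrak g)$. Conversely, if $L$ is amenable, apply Lemma \ref{reiter} to $L\subset\mathfrak g\rtimes L$, and transport the resulting measures from $\mathfrak g$ to $G$ by the exponential map.
\end{proof}

\begin{examples}
In a connected, simple Lie group, a proper closed subgroup has an approximate indicator exactly when it is amenable. For $\SL(2,\mathbb C)\subset\SL(3,\mathbb C)$, this gives \cite[Corollary 4.4]{ARS}. For $n\ge2$, the Fourier algebra of the $[\operatorname{IN}]$-group $\mathbb T^n\rtimes\SL(n,\mathbb Z)$ is operator projective as a one-sided module, but by Proposition \ref{lie} it is not operator biflat with any constant.
\end{examples}

\section{A counterexample in the discretized Fourier--Stieltjes algebra}

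Let $G_d$ be $G$ with the discrete topology, and let $B_d(G)$ be the $w^*$-closure of $B(G)$ in $B(G_d)$. On bounded sets, $w^*$-convergence in $B(G_d)$ is pointwise convergence. Hence $\chi_H\in B_d(G)$ whenever $H$ has an approximate indicator. We show that this condition cannot be added to Theorem \ref{main}.

Let $\Gamma$ be the free product of three groups of order two. We view its elements as reduced words in the three generators. Let $\F$ be the field with two elements, and write $\F[Y]$ for the finitely supported $\F$-valued functions on a set $Y$. Let $D:=\F^\Gamma$ be the discrete group of all $\F$-valued functions on $\Gamma$, with $\Gamma$ acting by left translation. Let $K$ be its compact dual group.

The product measures in the next proof are of the kind used for recurrent actions in \cite{JNS}.

\begin{lemma}\label{measure}
For each non-trivial $x\in K$ and each $R\in\mathbb N$, there is a finitely supported probability measure $\mu$ on $D$ such that $\hat\mu(x)=0$ and $\|s\cdot\mu-\mu\|\le3/\sqrt R$ for each generator $s$ of $\Gamma$.
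\end{lemma}

\begin{proof}
For a word $w$ of length $R$, let $Y_w$ be the set of words that begin with $w$ or have length at most $2R$. For $y\in Y_w$ and a generator $s$, put $y\bullet s:=ys$ if $ys\in Y_w$, and $y\bullet s:=y$ otherwise. These three involutions define a right action of $\Gamma$ on $Y_w$. Since $Y_w$ is closed under taking prefixes, $e\bullet y=y$ for $y\in Y_w$. Let $\Lambda_w$ be the stabilizer of $e$, and let $D_w$ be the space of $\Lambda_w$-fixed elements of $D$.

We claim that $D=\sum_{|w|=R}D_w$. By linear duality, it is enough to show that summation over cosets,
\[
 \F[\Gamma]\to\bigoplus_{|w|=R}\F[\Lambda_w\backslash\Gamma],
\]
is injective. Consider a non-zero element with support $S$, and let $t\in S$ have maximal length. If $|t|\ge R$, let $w$ be its prefix of length $R$; otherwise choose any $w$. For $t'\in S\setminus\{t\}$, the reduced form of $tt'^{-1}$ is $vv'^{-1}$, where $v$ is a prefix of $t$ and $|v'|\le|v|$. It begins with $w$ if $|v|\ge R$, and it has length less than $2R$ otherwise. So it lies in $Y_w\setminus\{e\}$, and hence not in $\Lambda_w$. Thus $\Lambda_wt\cap S=\{t\}$, which proves the claim.

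By the claim, there are $w$ and $b\in D_w$ with $\langle x,b\rangle=-1$. For $y\in Y_w$, let $l(y)$ be the length of the longest common prefix of $y$ and $w$, and put $\vartheta(y):=\frac\pi4(1-l(y)/R)$. This function has finite support. Let $(\epsilon_y)_{y\in Y_w}$ be independent $\F$-valued random variables, with $\epsilon_y=1$ having probability $\sin^2\vartheta(y)$. Let $\kappa$ be their joint law on $\F[Y_w]$, and let $\kappa_s$ be its image under the permutation $y\mapsto y\bullet s$.

The function $\vartheta$ changes only along the $R$ edges from $e$ to $w$, by $\pi/(4R)$ on each. Therefore
\[
 \langle\sqrt{\kappa_s},\sqrt\kappa\rangle=\prod_{y\in Y_w}\cos\big(\vartheta(y\bullet s)-\vartheta(y)\big)\ge\Big(\cos\frac\pi{4R}\Big)^{2R}\ge1-\frac1R,
\]
and so $\|\kappa_s-\kappa\|\le2\sqrt{2/R}\le3/\sqrt R$.

Let $\mu$ be the law of $\sum_y\epsilon_y\,y^{-1}\cdot b$. Since $b$ is fixed by $\Lambda_w$, we have $s\cdot(y^{-1}\cdot b)=(y\bullet s)^{-1}\cdot b$. Hence $\|s\cdot\mu-\mu\|\le\|\kappa_s-\kappa\|$. Since $\epsilon_e$ is uniformly distributed, $\mu$ is invariant under translation by $b$, and thus $\hat\mu(x)=0$.
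\end{proof}

\begin{theorem}
Let $G:=K\rtimes\Gamma$ and $H:=\Gamma$. Then $\chi_H$ is a pointwise limit of continuous, positive definite functions of norm one, so that $\chi_H\in B_d(G)$. Nevertheless, $H$ has no approximate indicator.
\end{theorem}

\begin{proof}
Given non-trivial $x_1,\dots,x_n\in K$ and $R\in\mathbb N$, let $\mu$ be the convolution of the $n$ measures provided by Lemma \ref{measure}. Then $\hat\mu(x_j)=0$ for all $j$, and $\|s\cdot\mu-\mu\|\le3n/\sqrt R$ for each generator $s$. Let $\sigma$ be the continuous unitary representation of $G$ on $\ell^2(D)$ in which $K$ acts by multiplication and $\Gamma$ by permutation. The function $f:=\langle\sigma(\cdot)\sqrt\mu,\sqrt\mu\rangle$ satisfies
\[
 |f(xt)-\hat\mu(x)|^2\le\|t\cdot\mu-\mu\|\le3n|t|/\sqrt R\qquad(x\in K,\ t\in\Gamma).
\]
Letting $\{x_1,\dots,x_n\}$ increase and taking $R:=n^4$, we obtain a net converging pointwise to $\chi_H$.

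Assume that $H$ has an approximate indicator. By Theorem \ref{main}, there is a net $(\mu_\alpha)_\alpha$ on $G/H=K$ as in Lemma \ref{reiter}. Push it forward to the quotient $K_0$ of $K$ that is dual to $\F[\Gamma]\subset D$. The square roots of the resulting densities are asymptotically $\Gamma$-invariant unit vectors in $L^2(K_0)$. They are asymptotically orthogonal to the constants, because $K_0$ is infinite and their supports shrink to a point. Hence $\ell^2(\F[\Gamma]\setminus\{0\})$ has almost invariant vectors. But $\Gamma$ acts on $\F[\Gamma]\setminus\{0\}$ with finite stabilizers, so this representation is contained in a multiple of the regular one. This is impossible, since $\Gamma$ is not amenable.
\end{proof}

\end{document}
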